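\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hor}{\mathfrak{h}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

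\begin{document}

\title[The substatic isoperimetric profile]{Concavity of the substatic isoperimetric profile and the optimal weighted Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the weighted Isoperimetric Inequality of Borghini and Fogagnolo on every substatic manifold with complete optical metric and infinite weighted volume. There is no restriction on the dimension, no outward minimizing exhaustion is needed, the ends need be neither uniform nor $f$-complete, and horizons may be degenerate. When the constant is positive we characterize equality, and we show that in the presence of a horizon the inequality improves by a definite amount unless the manifold is a warped product model. We also prove a sharp counterpart for compact substatic manifolds. The main tool is the concavity of a power of the weighted isoperimetric profile.
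\end{abstract}

\maketitle

\section{Introduction}

A \emph{substatic triple} $(M,g,f)$ consists of a connected Riemannian manifold $(M,g)$ of dimension $n\geq3$, whose boundary is compact or empty, and of a smooth function $f$, positive on $X=M\setminus\pa M$ and vanishing on $\pa M$, such that
\begin{equation}\label{eq:substatic}
Q:=f\Ric-\nabla^2f+(\Delta f)g\geq0 .
\end{equation}
This is the Null Energy Condition for the spacetime metric $-f^2dt\otimes dt+g$, see \cite{WWZ}, and for constant $f$ it reads $\Ric\geq0$. The role that cones play in the latter case passes to a family of warped products. We call a substatic triple a \emph{model} if $X$, possibly after removing one point $x$, has the form
\begin{equation}\label{eq:model}
(s_-,s_+)\times\Sigma,\qquad g=\frac{ds\otimes ds}{f^2}+s^2g_0,\qquad f=f(s),
\end{equation}
with $0\leq s_-<s_+\leq\infty$ and $(\Sigma,g_0)$ closed and connected. If a point is removed, it corresponds to $s=s_-=0$, and $g_0=f(x)^{-2}g_{\Sph^{n-1}}$. The Schwarzschild, Reissner--Nordstr\"om and Schwarzschild--de Sitter triples are models.

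Write $|\Omega|_f=\int_\Omega f\,d\mu$. Borghini and Fogagnolo \cite[Theorem A]{BF} proved that
\begin{equation}\label{eq:BF}
|\Sigma|^{\frac n{n-1}}-|\pa M|^{\frac n{n-1}}\geq n\left[\AVR(M,g,f)\,|\Sph^{n-1}|\right]^{\frac1{n-1}}|\Omega|_f
\end{equation}
for bounded smooth domains with $\pa\Omega=\pa M\sqcup\Sigma$, and that equality with a positive constant occurs only in models. They assume that $n\leq7$, that $\pa M$ is minimal with $\nabla f\neq0$ on it, that $M$ is complete and exhausted by nonminimal outward minimizing hypersurfaces, and that it has one end, which is $f$-complete and uniform. The last two conditions, recalled in Section~\ref{sub:comparison}, enter already in the definition of their Asymptotic Volume Ratio.

We keep only one consequence of these hypotheses. We call a triple \emph{optically complete} if the optical metric $\tilde g=g/f^2$ is complete on $X$. Since $\pa M$ is always at infinite $\tilde g$-distance, this holds if $(M,g)$ is complete and $f$ is bounded, in particular if $M$ is compact. It also holds if $(M,g)$ is complete with $f$-complete ends, see \cite[Lemma 3.4]{BF}. The terms of \eqref{eq:BF} extend to this setting as follows.

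Let $P$ be the perimeter in the open manifold $(X,g)$, so that $\pa M$ does not contribute to it. If $|M|_f=\infty$ and $B_t$ is the $\tilde g$-ball of radius $t$ about a point of $X$, we set
\begin{equation}\label{eq:AVR}
\AVR(M,g,f)=\frac1{|\Sph^{n-1}|}\liminf_{t\to\infty}\frac{P(B_t)^n}{(n|B_t|_f)^{n-1}} .
\end{equation}
By Theorem~\ref{thm:D} below, this number does not depend on the centre, and it equals the constant of \cite{BF} under the hypotheses made there.

A \emph{region} is a smooth open set $D\subset X$, possibly empty, with $|D|_f<\infty$ and with compact boundary in $X$. Let $\CC(D)$ be the class of sets $F\subset X$ of finite perimeter such that $F\sd D$ is relatively compact in $X$. The \emph{horizon area} of $D$ is
\begin{equation}\label{eq:horizon}
\hor(D)=\sup_{K\subset X\text{ compact}}\ \inf\{P(F):F\in\CC(D),\ F\cap K=\emptyset\}.
\end{equation}
For the domains in \eqref{eq:BF} it equals $|\pa M|$, see Lemma~\ref{lem:horizon}. In general it also counts the degenerate horizons enclosed by $D$, which are ends of $M$ of finite weighted volume.

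\begin{thmx}[Optimal substatic Isoperimetric Inequality]\label{thm:A}
Let $(M,g,f)$ be an optically complete substatic triple of dimension $n\geq3$ with $|M|_f=\infty$, and let $D$ be a region. Then every $\Omega\in\CC(D)$ satisfies
\begin{equation}\label{eq:main}
P(\Omega)^{\frac n{n-1}}-\hor(D)^{\frac n{n-1}}\geq n\left[\AVR(M,g,f)\,|\Sph^{n-1}|\right]^{\frac1{n-1}}|\Omega|_f .
\end{equation}
Moreover, the following statements hold.
\begin{itemize}
\item[(i)] For each triple and each $D$, the constant in \eqref{eq:main} is the largest possible.
\item[(ii)] If $\AVR(M,g,f)>0$ and $|\Omega|_f>0$, equality holds if and only if the triple is a model and $\Omega$ is a sublevel set of $s$, up to a null set.
\item[(iii)] If $\AVR(M,g,f)>0$, $\hor(D)>0$ and the triple is not a model, then there is $\delta>0$, independent of $\Omega\in\CC(D)$, such that $\delta\min\{|\Omega|_f,1\}$ can be added to the right-hand side of \eqref{eq:main}.
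\end{itemize}
\end{thmx}

Part (iii) strengthens \eqref{eq:BF} even for three-dimensional asymptotically flat triples. In the setting of \cite{BF}, Theorems~\ref{thm:A} and~\ref{thm:D} together with Lemma~\ref{lem:horizon} give the following.

\begin{corollary}
Let $(M,g,f)$ be a complete substatic triple of dimension $n\geq3$ with a single end, which is $f$-complete. Then \eqref{eq:BF} holds with the constant \eqref{eq:AVR} for all bounded smooth domains with $\pa\Omega=\pa M\sqcup\Sigma$. If the end is uniform, this is the constant of \cite{BF}.
\end{corollary}

For constant $f$, inequality \eqref{eq:main} is the sharp inequality for nonnegative Ricci curvature \cite{AFM,Br23,BK}. For general $f$, the closest result after \cite{BF} is due to Lee and Wei \cite[Theorem 0.6]{LW}, who improve on Fujitani and Sakurai \cite{FS}. They treat all dimensions, for bounded $f$ and domains relatively compact in $X$. Their inequality has no horizon term, and in our notation it has $n(\sup f)^{2-2n}\limsup_{t\to\infty} t^{-n}\int_{B_t}f^{-1}d\mu$ in place of $\AVR(M,g,f)|\Sph^{n-1}|$. By (i), that constant never exceeds ours.

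\subsection{The substatic isoperimetric profile}
Theorem~\ref{thm:A} comes from a statement about the whole profile
\[
I_D(V)=\inf\{P(F):F\in\CC(D),\ |F|_f=V\},\qquad 0<V<|M|_f .
\]

\begin{thmx}[Concavity of the profile]\label{thm:B}
Let $(M,g,f)$ be an optically complete substatic triple and let $D$ be a region. Then $I_D^{n/(n-1)}$ is concave on $(0,|M|_f)$, and $I_D(V)\to\hor(D)<\infty$ as $V\to0$.
\end{thmx}

For constant $f$, concavity results of this kind go back to \cite{BP,Bay} on closed manifolds, and were obtained in \cite{ABFP,APPS} on noncollapsed noncompact ones. Our concern is with nonconstant $f$, where area and volume carry different weights.

Theorem~\ref{thm:B} applies equally when the weighted volume is finite, for instance to compact triples, whose study is proposed in \cite[Section 1.2]{BF}. The second horizon then takes over the role of infinity.

\begin{thmx}[Isoperimetric Inequality between two horizons]\label{thm:C}
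Let $(M,g,f)$ be an optically complete substatic triple with $|M|_f<\infty$. Let $D$ be a region, $\hor_-=\hor(D)$ and $\hor_+=\hor(X\setminus\overline D)$. Then every $\Omega\in\CC(D)$ satisfies
\begin{equation}\label{eq:compact}
P(\Omega)^{\frac n{n-1}}\geq\left(1-\frac{|\Omega|_f}{|M|_f}\right)\hor_-^{\frac n{n-1}}+\frac{|\Omega|_f}{|M|_f}\,\hor_+^{\frac n{n-1}} .
\end{equation}
If $\hor_-\neq\hor_+$ and $0<|\Omega|_f<|M|_f$, equality holds if and only if the triple is a model and $\Omega$ is one side of a level set of $s$, up to a null set.
\end{thmx}

For compact $M$, the numbers $\hor_-$ and $\hor_+$ are the areas of the parts of $\pa M$ on the two sides of $\pa\Omega$. The round spheres in Schwarzschild--de Sitter realize equality.

In infinite volume we have to identify the slope of $I_D^{n/(n-1)}$ at infinity. In \cite{BF} a limit $\AVR_\Sigma$ is attached to an initial hypersurface or point, see \eqref{eq:AVRSigma}, and uniformity is used to show that this choice is immaterial. A notion that avoids uniformity is called for in \cite[Remark 4.6]{BF}.

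\begin{thmx}[Asymptotic Volume Ratio]\label{thm:D}
Let $(M,g,f)$ be an optically complete substatic triple.
\begin{itemize}
\item[(i)] If $|M|_f=\infty$, then \eqref{eq:AVR} is independent of the centre, it is a limit when $f$ is bounded, and $\AVR(M,g,f)f^{n-1}\leq1$ on $M$.
\item[(ii)] If $(M,g)$ is complete and has a single end, which is $f$-complete, then $|M|_f=\infty$ and $\AVR(M,g,f)=\inf_\Sigma\AVR_\Sigma$, where $\Sigma$ ranges over the boundaries of nonempty regions that are bounded in $M$. If the end is uniform, all the numbers $\AVR_\Sigma$ coincide.
\end{itemize}
\end{thmx}

The proof of Theorem~\ref{thm:B} does not use isoperimetric sets. Given $\Omega$, we minimize $P^{n/(n-1)}-c|\cdot|_f$, suitably penalized, among the subsets of a slight enlargement of $\Omega$. The minimizer only satisfies an upper bound on $\HH/f$. This is enough to keep the functional from exceeding its initial value on the optical neighbourhoods of the minimizer, which sweep out all larger volumes. In particular no mean-convex barrier is needed.

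Several ingredients are borrowed. The use of constrained minimizers is due to Kleiner \cite{Kle} and is developed in \cite{FM,BF}, and a penalized isoperimetric problem is used to study concavity in \cite{ABFP}. Singular points are bypassed as in Gromov's application \cite[Appendix C]{Gro} of the Heintze--Karcher estimate \cite{HK}. The Riccati inequality for the optical flow is that of \cite{Br13} and \cite[Lemma 2.1]{BF}, see also \cite{WY}.

\subsection{Further directions}
Two questions remain open here. We do not know whether $\AVR_\Sigma$ can really depend on $\Sigma$ on a nonuniform $f$-complete end. Also, if $g$ is complete but $\tilde g$ is not, we obtain \eqref{eq:BF} only with constant zero (Remark~\ref{rem:incomplete}). This is optimal in Schwarzschild--Anti de Sitter, where distant unit $g$-balls have bounded area and arbitrarily large weighted volume, but we have not shown that it is optimal for every such triple.

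\subsection{Structure of the paper}
Section~\ref{sec:riccati} contains the comparison estimates. Theorem~\ref{thm:B} is proved in Section~\ref{sec:concavity}, Theorem~\ref{thm:D} in Section~\ref{sec:AVR}, and Theorems~\ref{thm:A} and~\ref{thm:C} in Section~\ref{sec:iso}. The Appendix gives examples with positive Asymptotic Volume Ratio that are not covered by \cite{BF}.

\section{Riccati comparison and growth of optical neighbourhoods}\label{sec:riccati}

From now on $(M,g,f)$ is an optically complete substatic triple and
\[
q=\frac n{n-1}.
\]
Unless stated otherwise, distances, balls and geodesics refer to $\tilde g$, whereas the measures $d\mu$ and $d\sigma$, perimeters and curvatures refer to $g$. Closures and boundaries are taken in $X$, and $F\Subset W$ means that $\overline F$ is a compact subset of $W$.

\subsection{Evolution of the area element}
We need to flow boundaries that may have singular points.

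\begin{definition}
An open set $E\subset X$ is \emph{tame} if $\pa E$ has a relatively open dense subset $\Sigma$ with the following properties: $E$ is a smooth domain near each point of $\Sigma$; $0<|\Sigma|<\infty$; $\mathscr H^{n-1}(\pa E\setminus\Sigma)=0$; and every point of $\pa E$ that is nearest to some point of $X\setminus\pa E$ lies in $\Sigma$.
\end{definition}

In this case $P(E)=|\Sigma|$, and $X\setminus\overline E$ is tame as well. Every region other than $\emptyset$ and $X$ is tame. We do not require $\pa E$ to be compact.

Let $E$ be tame, let $\rho_E$ be the distance from $E$, and put $E_t=\{\rho_E<t\}$ for $t>0$. For $y\in\Sigma$ let $\gamma_y$ be the unit speed geodesic leaving $E$ orthogonally at $y$, and let
\[
\tau(y)=\sup\{t\geq0:\rho_E(\gamma_y(t))=t\}\in(0,\infty].
\]
By completeness and tameness, the map $(t,y)\mapsto\gamma_y(t)$ sends $\{0<t\leq\tau(y)\}$ onto $X\setminus\overline E$. As usual, it is injective and nonsingular on $\{0<t<\tau(y)\}$. Let $J(t,y)$ be the Jacobian of $y\mapsto\gamma_y(t)$ with respect to $g$ if $t\leq\tau(y)$, and let $J(t,y)=0$ otherwise. With $f$ evaluated along $\gamma_y$, set
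\[
z=J^{\frac1{n-1}},\qquad\eta(t,y)=\int_0^tf^2\,dt',\qquad v(t,y)=\int_0^tf^2J\,dt' .
\]
Since $|\dot\gamma_y|_g=f$ and the graph of $\tau$ is negligible, the area formula gives
\begin{equation}\label{eq:area}
\int_{X\setminus E}\frac uf\,d\mu=\int_\Sigma\int_0^\infty u(\gamma_y(t))\,J(t,y)\,dt\,d\sigma
\end{equation}
for Borel functions $u\geq0$. It also gives, for every $t>0$,
\begin{equation}\label{eq:PV}
|E_t\setminus E|_f=\int_\Sigma v(t,y)\,d\sigma,\qquad P(E_t)\leq\mathscr H^{n-1}(\{\rho_E=t\})\leq\int_\Sigma J(t,y)\,d\sigma .
\end{equation}
For $t<\tau(y)$, a neighbourhood of $y$ in $\Sigma$ is carried to a smooth hypersurface through $\gamma_y(t)$. We denote its unit normal, second fundamental form and mean curvature by $\nu$, $\mathrm h$ and $\HH$.

\begin{lemma}\label{lem:riccati}
On $[0,\tau(y))$ the function
\[
k:=\frac{\pa_tz}{f^2}=\frac{z\,\HH}{(n-1)f}
\]
is nonincreasing in $t$, that is, $z$ is a concave function of $\eta$. Where $\pa_tk=0$ the evolving hypersurface is umbilical. Moreover, for $0\leq t'<\tau(y)$ and all $t\geq t'$,
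\begin{equation}\label{eq:needle}
J(t,y)^q\leq J(t',y)^q+n\,k(t',y)\,[v(t,y)-v(t',y)].
\end{equation}
\end{lemma}

\begin{proof}
The hypersurfaces move with velocity $f\nu$. Hence $\pa_tJ=f\HH J$, $\pa_tf=f\pa_\nu f$ and
\[
\pa_t\HH=-\left[\Delta f-\nabla^2f(\nu,\nu)-\HH\,\pa_\nu f\right]-f\left[|\mathrm h|^2+\Ric(\nu,\nu)\right],
\]
where the first bracket is the tangential Laplacian of $f$. Thus $\pa_t(\HH/f)=-|\mathrm h|^2-Q(\nu,\nu)/f$, and by \eqref{eq:substatic}
\[
\pa_tk=-\frac z{n-1}\left[|\mathrm h|^2-\frac{\HH^2}{n-1}+\frac{Q(\nu,\nu)}f\right]\leq0 .
\]
Since $\pa_t(J^q)=\pa_t(z^n)=nk\,\pa_tv$, we obtain \eqref{eq:needle} for $t\leq\tau(y)$. After $\tau(y)$ the right-hand side is constant and the left-hand side is zero.
\end{proof}

\subsection{Growth of areas}
The function $\eta$ may vary widely from one geodesic to another. It does not appear in \eqref{eq:needle}, which can therefore be integrated without any information on $f$.

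\begin{proposition}\label{pro:growth}
Let $E$ be tame, $a\geq0$, $c\in\R$ and $\cA=P(E)+a$. Suppose that $q\cA^{q-1}\HH\leq cf$ on $\Sigma$. Then, for every $t>0$ with $|E_t\setminus E|_f<\infty$,
\[
(P(E_t)+a)^q\leq\cA^q+c\,|E_t\setminus E|_f .
\]
\end{proposition}

\begin{proof}
The hypothesis says that $nk(0,y)\leq c\cA^{1-q}$. By \eqref{eq:PV}, H\"older's inequality on $\Sigma$ with an added atom of mass $a$, and \eqref{eq:needle} with $t'=0$,
\begin{equation}\label{eq:holder}
\begin{split}
(P(E_t)+a)^q&\leq\Big(a+\int_\Sigma J\,d\sigma\Big)^q\leq\cA^{q-1}\Big(a+\int_\Sigma J^q\,d\sigma\Big)\\
&\leq\cA^{q-1}\Big(\cA+c\cA^{1-q}\int_\Sigma v\,d\sigma\Big).
\end{split}
\end{equation}
The last expression equals $\cA^q+c|E_t\setminus E|_f$.
\end{proof}

The constant $a$ will account for area lying on a horizon. Tame sets are supplied by the following lemma.

\begin{lemma}\label{lem:regularity}
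Let $0<P(E)<\infty$, $a\geq0$ and $\varphi\in C^\infty(X)$. Suppose that each point in the support of the perimeter measure of $E$ has a neighbourhood $W\Subset X$ such that $E$ minimizes $(P(F)+a)^q-\int_{F\cap W}\varphi f\,d\mu$ among the sets $F$ with $F\sd E\Subset W$. Then $E$ agrees almost everywhere with a tame set, and $q(P(E)+a)^{q-1}\HH=\varphi f$ on $\Sigma$.
\end{lemma}

\begin{proof}
If $P(F)\leq P(E)$, then $(P(E)+a)^q-(P(F)+a)^q\geq P(E)^{q-1}(P(E)-P(F))$. Hence there is a constant $C$ such that $P(E)\leq P(F)+C\mu(F\sd E)$ whenever $F\sd E\Subset W$.

We use the regularity theorem for such almost minimizers, see \cite{Tam}, \cite[Part III]{Mag} and, for the Riemannian setting, \cite{Mor}. It states that $E$ has an open representative whose boundary is the closure of the reduced boundary $\Sigma$; that $\Sigma$ is a relatively open $C^{1,\alpha}$ hypersurface with $\mathscr H^{n-1}(\pa E\setminus\Sigma)=0$; that blow-ups at boundary points are perimeter minimizing cones; and that a point belongs to $\Sigma$ as soon as one of its blow-ups is a half-space.

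The first variation gives the equation for $\HH$, and elliptic regularity shows that $\Sigma$ is smooth. If $y\in\pa E$ is nearest to a point of $X\setminus\pa E$, then a small smooth ball contained in $E$ or in its complement touches $\pa E$ at $y$. A blow-up at $y$, or its complement, is then a minimizing cone inside a half-space, hence a half-space \cite[Theorem 15.5]{Giu}. So $y\in\Sigma$.
\end{proof}

\section{Concavity of the isoperimetric profile}\label{sec:concavity}

Fix a region $D$ and write $\CC=\CC(D)$ and $I=I_D$. The sets $D\cup B_t$ and $D\setminus B_t$ show that $I$ is finite. The characteristic function of an element of $\CC$ is locally constant outside a compact set. By the usual smooth approximation of sets of finite perimeter, every element of $\CC$ is therefore a limit of regions in $\CC$, with convergence of perimeters and weighted volumes.

\subsection{Horizon area and relaxed perimeter}
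Minimizing sequences may leave part of their perimeter on a horizon. The next lemma shows that this part does not grow when the limit set is modified.

\begin{lemma}\label{lem:surgery}
Let $F_j\to E$ in $L^1_{\rm loc}(X)$ with bounded perimeters, and let $P(F)<\infty$. Assume one of the following.
\begin{itemize}
\item[(a)] $F\supset E$, and $F_j'=F_j\cup F$.
\item[(b)] $F\sd E\Subset W\Subset X$ for a smooth open set $W$, and $F_j'=(F_j\setminus W)\cup(F\cap W)$.
\end{itemize}
Then $\limsup_j\,[P(F_j')-P(F_j)]\leq P(F)-P(E)$.
\end{lemma}

\begin{proof}
Let $P(G)<\infty$. The inequality $P(F_j\cup G)+P(F_j\cap G)\leq P(F_j)+P(G)$ and lower semicontinuity give
\begin{align}
\limsup_j\,[P(F_j\cup G)-P(F_j)]&\leq P(G)-P(E\cap G),\label{eq:cup}\\
\limsup_j\,[P(F_j\cap G)-P(F_j)]&\leq P(G)-P(E\cup G).\label{eq:cap}
\end{align}
Case (a) is \eqref{eq:cup} with $G=F$. In case (b), first apply \eqref{eq:cap} with $G=(E\cap F)\cup(X\setminus W)$. By locality of the perimeter its right-hand side is $P(E\cap F)-P(E)$, and $F_j\cap G\to E\cap F$. Then apply \eqref{eq:cup} to this new sequence and to the set $F\cap W$. This produces $F_j'$, and the right-hand side is $P(F)-P(E\cap F)$. Adding the two estimates proves the claim.
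\end{proof}

\begin{lemma}\label{lem:horizon}
We have $\liminf_{V\to0}I(V)=\hor(D)$. If the closure of $D$ in $M$ is compact and meets $\pa M$ in the union of components $\Gamma$, then $\hor(D)=|\Gamma|$.
\end{lemma}

\begin{proof}
Let $F_j\in\CC$ have bounded perimeters and $|F_j|_f\to0$. Given a compact set $K$, apply Lemma~\ref{lem:surgery}(b) with $E=F=\emptyset$ and $W\supset K$. The sets $F_j'\in\CC$ avoid $K$ and satisfy $P(F_j')\leq P(F_j)+o(1)$. Hence $\liminf_{V\to0}I(V)\geq\hor(D)$.

Conversely, let $F\in\CC$ avoid a compact neighbourhood $K$ of $\pa D$. Then $F\cap D\in\CC$ has perimeter at most $P(F)$ and weighted volume at most $|D\setminus K|_f$, which is small for large $K$. After adding a tiny ball to make the volume positive, we get the opposite inequality.

For the last statement, let $r$ be the $g$-distance from $\Gamma$ and $D^\ep=\{0<r<\ep\}\in\CC$. Since $P(D^\ep)\to|\Gamma|$, we have $\hor(D)\leq|\Gamma|$. If $F\in\CC$ avoids $\{\ep\leq r\leq2\ep\}$, the Divergence Theorem for $\nabla r$ on $F\cap D^\ep$ gives $|\Gamma|\leq P(F)+\int_{D^\ep}|\Delta r|\,d\mu$. Letting $\ep\to0$ yields $|\Gamma|\leq\hor(D)$.
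\end{proof}

For a measurable set $E$ with $|E|_f<\infty$, define the \emph{relaxed perimeter}
\[
\PP(E)=\inf\Big\{\liminf_{j\to\infty}P(F_j):F_j\in\CC,\ |F_j\sd E|_f\to0\Big\}.
\]
It is lower semicontinuous in $L^1(f\,d\mu)$, and $\PP\geq P$ with equality on $\CC$.

\begin{lemma}\label{lem:relaxed}
Let $\PP(E)<\infty$.
\begin{itemize}
\item[(i)] Let $P(F)<\infty$. If $F\sd E\Subset X$, or if $F\supset E$ and $F\setminus D\Subset X$, then $\PP(F)-P(F)\leq\PP(E)-P(E)$.
\item[(ii)] If $0<|E|_f<|M|_f$, then $I(|E|_f)\leq\PP(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $F_j\in\CC$ with $|F_j\sd E|_f\to0$ and $P(F_j)\to\PP(E)$. In both cases of (i), the sets $F_j'$ of Lemma~\ref{lem:surgery} belong to $\CC$ and satisfy $|F_j'\sd F|_f\to0$. This proves (i).

For (ii), fix $\ep>0$. Choose balls $B^-$ and $B^+$ with $|E\cap B^-|_f>0$ and $|B^+\setminus E|_f>0$, so small that all smaller concentric balls have perimeter at most $\ep$. For large $j$, we can give $F_j$ the weighted volume $|E|_f$ by removing a ball concentric with $B^-$ or adding one concentric with $B^+$. Hence $I(|E|_f)\leq P(F_j)+\ep$.
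\end{proof}

\subsection{Constrained minimizers}

\begin{proposition}\label{pro:minimizer}
Let $c\in\R$, and let $\Omega\in\CC$ be a region with $0<V_1<|\Omega|_f<V_2<|M|_f$ and
\begin{equation}\label{eq:dip}
P(\Omega)^q-c|\Omega|_f<I(V_1)^q-cV_1 .
\end{equation}
Then there is a tame set $E$ with $E\setminus D\Subset X$ and $V_1<|E|_f<V_2$ such that
\[
\PP(E)^q-c|E|_f\leq P(\Omega)^q-c|\Omega|_f,\qquad q\,\PP(E)^{q-1}\HH\leq cf\quad\text{on }\Sigma .
\]
\end{proposition}

\begin{proof}
Let $r$ be the $g$-distance from $\Omega$ and $U_l=\{r<l\}$. Fix $\ep>0$ so small that $U_{3\ep}\setminus\Omega\Subset X$ is a smooth collar of $\pa\Omega$ and $|U_{3\ep}|_f<V_2$. For a constant $\Lambda>0$ to be chosen, take a smooth function $\psi:X\to[0,\Lambda]$ that vanishes on $\Omega$ and equals $\Lambda$ outside $U_\ep$. We minimize
\[
\GG(F)=\PP(F)^q-\int_F(c-\psi)f\,d\mu
\]
among the sets $F\subset U_{2\ep}$ with $|F|_f\geq V_1$. A minimizing sequence has bounded perimeters, so a subsequence converges in $L^1_{\rm loc}(X)$. It also converges in $L^1(f\,d\mu)$, because $|U_{2\ep}|_f<\infty$. Thus a minimizer $E$ exists, and
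\[
\PP(E)^q-c|E|_f\leq\GG(E)\leq\GG(\Omega)=P(\Omega)^q-c|\Omega|_f .
\]
In particular $\PP(E)\leq C_0$, with $C_0$ independent of $\Lambda$. By \eqref{eq:dip} and Lemma~\ref{lem:relaxed}(ii) we cannot have $|E|_f=V_1$. So $V_1<|E|_f<V_2$, and $P(E)>0$ because $X$ is connected.

We claim that $|E\setminus U_\ep|_f=0$ if $\Lambda$ is large. Otherwise there is an interval of values $l\in(\ep,2\ep)$ for which $w=|E\setminus U_l|_f$ satisfies $0<w<|E|_f-V_1$. For almost every such $l$, the Divergence Theorem for $\nabla r$ on $E\setminus U_l$ gives
\[
P(E\cap U_l)\leq P(E)+C_1w,\qquad C_1=\max_{\{\ep\leq r\leq2\ep\}}\frac{|\Delta r|}f .
\]
By Lemma~\ref{lem:relaxed}(i) the same inequality holds for $\PP$. Therefore
\[
\GG(E\cap U_l)\leq\GG(E)+\left[qC_1(C_0+C_1V_2)^{q-1}+|c|-\Lambda\right]w .
\]
For large $\Lambda$ this contradicts minimality, and the claim follows.

Consequently, every modification $F$ of $E$ inside a sufficiently small ball centred in $\overline{U_\ep}$ is a competitor. It satisfies $\PP(F)\leq P(F)+a$ with $a=\PP(E)-P(E)$, by Lemma~\ref{lem:relaxed}(i). We conclude by Lemma~\ref{lem:regularity} with $\varphi=c-\psi\leq c$.
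\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $0<V_1<V_2<|M|_f$, and choose $c,b\in\R$ with $I(V_i)^q=b+cV_i$ for $i=1,2$. Suppose that $I(V)^q<b+cV$ for some $V\in(V_1,V_2)$. By approximation there is a region $\Omega\in\CC$ with $V_1<|\Omega|_f<V_2$ and $P(\Omega)^q-c|\Omega|_f<b$. Let $E$ be given by Proposition~\ref{pro:minimizer}, and let $a=\PP(E)-P(E)$.

Since $\tilde g$ is complete and $\pa D$ is compact, $E_t\setminus D\Subset X$ for all $t$. By \eqref{eq:PV}, the finite quantity $|E_t|_f$ depends continuously on $t$, and it runs from $|E|_f$ to $|M|_f$. Choose $t$ with $|E_t|_f=V_2$. Lemma~\ref{lem:relaxed} and Proposition~\ref{pro:growth} give
\[
b=I(V_2)^q-cV_2\leq(P(E_t)+a)^q-c|E_t|_f\leq\PP(E)^q-c|E|_f<b,
\]
a contradiction. So $I^q$ is concave. Being nonnegative, it has a finite limit at $0$, which Lemma~\ref{lem:horizon} identifies as $\hor(D)^q$.
\end{proof}

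\section{Asymptotic Volume Ratio and Willmore-type inequality}\label{sec:AVR}

\subsection{The slope of the profile at infinity}
Suppose that $|M|_f=\infty$. By Theorem~\ref{thm:B} the limit
\[
\kappa=\lim_{V\to\infty}\frac{I_D(V)^q}V\in[0,\infty)
\]
exists. It does not depend on $D$. Indeed, the maps $F\mapsto F\cup D$ and $F\mapsto F\setminus D$ pass between $\CC(\emptyset)$ and $\CC(D)$, increase perimeters by at most $P(D)$, and change weighted volumes by at most $|D|_f$.

If $c>\kappa$, then $I_\emptyset(V)^q-cV\to-\infty$. So Proposition~\ref{pro:minimizer} applies with $D=\emptyset$ and $V_1=1$. Since $c>0$ and $\PP\geq P$, it provides a tame set $E$ such that
\begin{equation}\label{eq:E}
E\Subset X,\qquad nk\leq\lambda:=cP(E)^{1-q}\quad\text{along all geodesics $\gamma_y$ leaving }E .
\end{equation}
By Proposition~\ref{pro:growth}, the ratio $P(E_t)^q/|E_t|_f$ is asymptotically at most $c$. The next result transfers this information to the neighbourhoods of any other set.

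\begin{theorem}\label{thm:slope}
If $|M|_f=\infty$, every nonempty region $\Omega$ satisfies
\[
\liminf_{t\to\infty}\frac{P(\Omega_t)^q}{|\Omega_t|_f}=\kappa .
\]
If $f$ is bounded, the lower limit is a limit.
\end{theorem}

\begin{proof}
The lower limit is at least $\kappa$, because $\Omega_t\in\CC(\Omega)$ and $|\Omega_t|_f\to\infty$. We use the notation of Section~\ref{sec:riccati} for $\Omega$, and put $V(0)=|\Omega|_f$ and
\[
V(t)=|\Omega_t|_f,\qquad A(t)=\int_\Sigma J(t,y)\,d\sigma,\qquad\mathcal W(t)=\int_{\{\tau>t\}}k_+(t,y)^{n-1}d\sigma .
\]
Recall that $P(\Omega_t)\leq A(t)$, and note that $\mathcal W$ is nonincreasing. Raise \eqref{eq:needle} to the power $1/q$, use the subadditivity of this power, and apply H\"older's inequality. We find
\begin{equation}\label{eq:increment}
A(t)\leq A(t')+\mathcal W(t')^{\frac1n}\left[n\big(V(t)-V(t')\big)\right]^{\frac1q},\qquad0\leq t'\leq t .
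\end{equation}
Moreover \eqref{eq:needle} gives $\int_\Sigma J^q\,d\sigma\leq CV(t)$. Here and below, $C$ is independent of $t$.

Fix $c>\kappa$ and $E$ as in \eqref{eq:E}. The function $\beta=\tilde g(\widetilde\nabla\rho_\Omega,\widetilde\nabla\rho_E)$ is defined almost everywhere and takes values in $[-1,1]$.

\smallskip
\emph{Step 1: integration along the geodesics leaving $E$.} Let $J_E(r)$ be the Jacobian along one of them, and let $\tau_E$ be its cut time. By Lemma~\ref{lem:riccati}, the set where $J_E'>0$ is an initial interval. For a Borel subset $G$ of this interval,
\[
\Big(\int_GJ_E'\,dr\Big)^q=\mathscr L^1(J_E(G))^q\leq\int_{J_E(G)}qx^{q-1}dx=\int_G(J_E^q)'\,dr\leq\lambda\int_Gf^2J_E\,dr .
\]
Let $u:[0,\infty)\to[0,1]$ be Lipschitz and eventually constant. Integrating by parts, we obtain
\begin{equation}\label{eq:parts}
-\int_0^{\tau_E}u'J_E\,dr\leq1+\int_{\{u>0\}}(J_E')_+\,dr\leq1+\Big(\lambda\int_{\{u>0\}}f^2J_E\,dr\Big)^{\frac1q}.
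\end{equation}
Take $t$ so large that $\overline E\subset\Omega_t$. Let $\chi$ be the continuous function that equals $1$ on $[0,t]$, is affine on $[t,t+\ep]$, and vanishes afterwards. We apply \eqref{eq:parts} to the restriction $u$ of $\chi\circ\rho_\Omega$ to the minimizing part of the geodesic, extended as a constant if $\tau_E<\infty$. It is eventually constant because $\{t\leq\rho_\Omega\leq t+\ep\}$ is compact. Integrating over $\pa E$, and using \eqref{eq:area} for $E$ and H\"older's inequality, we get
\[
\frac1\ep\int_{\Omega_{t+\ep}\setminus\Omega_t}\frac\beta f\,d\mu\leq P(E)+P(E)^{\frac1n}\big[\lambda V(t+\ep)\big]^{\frac1q}=P(E)+\big[cV(t+\ep)\big]^{\frac1q}.
\]
Now rewrite the left-hand side by \eqref{eq:area} for $\Omega$, and let $\ep\to0$. For almost every large $t$,
\begin{equation}\label{eq:flux}
\int_\Sigma\beta(\gamma_y(t))\,J(t,y)\,d\sigma\leq P(E)+[cV(t)]^{\frac1q}.
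\end{equation}

\emph{Step 2: integration along the geodesics leaving $\Omega$.} For almost every $(t,y)$ with $t<\tau(y)$ we have $\beta(\gamma_y(t))=\frac d{dt}\rho_E(\gamma_y(t))$. Let $d$ be the diameter of $\overline E\cup\Sigma$. For almost every $y$ and all $T<\tau(y)$,
\[
\int_0^T(1-\beta)\,dt=T-\rho_E(\gamma_y(T))+\rho_E(y)\leq2d .
\]
Hence $e(t)=\int_{\{\tau>t\}}(1-\beta)\,d\sigma$ is integrable on $(0,\infty)$. By H\"older's inequality,
\[
\int_\Sigma(1-\beta)J\,d\sigma\leq\left[2^{n-1}e(t)\right]^{\frac1n}\Big(\int_\Sigma J^q\,d\sigma\Big)^{\frac1q}\leq Ce(t)^{\frac1n}V(t)^{\frac1q}.
\]
Adding this to \eqref{eq:flux} gives, for almost every large $t$,
\begin{equation}\label{eq:almost}
A(t)\leq P(E)+\left[c^{\frac1q}+Ce(t)^{\frac1n}\right]V(t)^{\frac1q}.
\end{equation}

\emph{Step 3: conclusion.} For each large $t$, choose $t'\in(t-1,t)$ at which \eqref{eq:almost} holds and $e(t')\leq\int_{t-1}^te$. Then $e(t')\to0$ as $t\to\infty$, so $\limsup A(t')^q/V(t')\leq c$. Letting $c\downarrow\kappa$ proves the first statement.

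If $f$ is bounded, then $V'=\int_\Sigma f^2J\,d\sigma\leq CV^{1/q}$, so $V(t)-V(t-1)=o(V(t))$. By \eqref{eq:increment}, $A(t)\leq A(t')+o(V(t)^{1/q})$. Hence $\limsup A(t)^q/V(t)\leq c$ for every $c>\kappa$.
\end{proof}

\subsection{Willmore inequality}
Dividing \eqref{eq:increment} by $V(t)^{1/q}$ and letting $t\to\infty$ gives
\begin{equation}\label{eq:willmore}
\Big(\frac\kappa n\Big)^{n-1}\leq\mathcal W(t')\leq\mathcal W(0)=\int_\Sigma\left[\frac{\HH_+}{(n-1)f}\right]^{n-1}d\sigma
\end{equation}
for every nonempty region and every $t'\geq0$. This is the form that the Willmore-type inequality of \cite[Theorem D]{BF} takes in our setting; compare also \cite[Corollary 0.5]{LW}.

\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
Apply Theorem~\ref{thm:slope} to a small ball $\Omega=B_\ep$, for which $\Omega_t=B_{t+\ep}$. Whatever the centre, we find
\begin{equation}\label{eq:kappa}
\kappa=n\left[\AVR(M,g,f)\,|\Sph^{n-1}|\right]^{\frac1{n-1}},
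\end{equation}
and \eqref{eq:AVR} is a limit if $f$ is bounded. For spheres shrinking to a point $x\in X$, the last integral in \eqref{eq:willmore} tends to $|\Sph^{n-1}|f(x)^{1-n}$. Thus $\AVR(M,g,f)f(x)^{n-1}\leq1$.
\end{proof}

\subsection{\texorpdfstring{$f$}{f}-complete and uniform ends}\label{sub:comparison}
Let $(M,g)$ be complete with one end. Following \cite[Definition 3.1]{BF}, the end is \emph{$f$-complete} if, along every $g$-unit speed curve going to infinity, both the $\tilde g$-distance from a fixed point and the integral of $f$ diverge. By the Hopf--Rinow Theorem, the second condition implies that sets of finite diameter for the metric $f^2g$ are bounded in $M$.

Let $\Omega$ be a nonempty region that is bounded in $M$, and let $\Sigma=\pa\Omega$. We regard $\eta$ as a function $\eta_\Sigma$, defined on $X\setminus\Omega$ away from the cut locus. It is the $f^2g$-length of the minimizing geodesic from $\Sigma$. Let $\mathcal E$ be the complement of a fixed collar of $\pa M$, and set
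\begin{equation}\label{eq:AVRSigma}
\AVR_\Sigma=\frac1{|\Sph^{n-1}|}\lim_{t\to\infty}\int_{\{\rho_\Omega=t\}\cap\mathcal E}\eta_\Sigma^{1-n}\,d\sigma,
\end{equation}
where the cut locus is omitted from the integral. This is \cite[Definition 4.4]{BF}. There $\eta$ starts from $(n-1)f/\HH$ on a strictly mean-convex $\Sigma$, or from $0$ at a point, which amounts to a bounded initial value on a small sphere. The computation below shows that such initial values do not affect the limit. The end is \emph{uniform} if, for any two hypersurfaces, $\eta_{\Sigma_1}/\eta_{\Sigma_2}\to1$ uniformly at infinity \cite[Definition 4.1]{BF}.

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
\emph{Step 1: the weighted volume is infinite.} Fix a ball $B$ of radius $\ep$. Let $U\subset M$ be a large bounded smooth domain containing $\pa M$ and $\overline B$, and let $R$ be the $f^2g$-distance from $B$ to $\pa U$. Consider the geodesics leaving the tame set $X\setminus\overline U$. Since $z$ is concave in $\eta$ and nonnegative, $v\geq J\eta/n$. So $J(t,y)\leq nv(\infty,y)/R$ whenever $\gamma_y(t)\in B$. A minimizing geodesic spends a time at most $2\ep$ in $B$, and \eqref{eq:area} gives
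\[
|B|_f\leq\frac{2\ep n\sup_Bf^2}R\,|M|_f .
\]
As $R$ can be made arbitrarily large, $|M|_f=\infty$.

\smallskip
\emph{Step 2: a volume formula for $\AVR_\Sigma$.} Let $\mathcal R$ be the set of $y\in\Sigma$ for which $\tau(y)=\infty$ and $\eta(t,y)\to\infty$. For such $y$, the function $z$ is positive and concave in $\eta\in[0,\infty)$. Hence $k$ decreases to a limit $k_\infty\geq0$, with $z\geq1+k_\infty\eta$ and $z/\eta\to k_\infty$. For all $y$ we have $z\leq1+C\eta$. In particular $\mathcal R=\{y:v(\infty,y)=\infty\}$.

A geodesic with $\tau=\infty$ either runs into the end, and then starts in $\mathcal R$ by $f$-completeness, or eventually stays in the collar. The collar has finite weighted volume, so the second case occurs only on a negligible part of $\mathcal R$. Dominated convergence now gives
\begin{equation}\label{eq:volumeformula}
|\Sph^{n-1}|\,\AVR_\Sigma=\int_{\mathcal R}k_\infty^{n-1}d\sigma=\lim_{R\to\infty}\frac{n\,|\{\eta_\Sigma\leq R\}|_f}{R^n}=\inf_{R>0}\frac{n\,|\{\eta_\Sigma\leq R\}|_f}{R^n},
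\end{equation}
where the last equality follows from $z\geq k_\infty\eta$. If the end is uniform, then for every $\ep>0$ the set $\{\eta_{\Sigma_1}\leq R\}$ is contained in $\{\eta_{\Sigma_2}\leq(1+\ep)R\}$, up to a null set and a bounded set independent of $R$. So in that case $\AVR_\Sigma$ does not depend on $\Sigma$.

\smallskip
\emph{Step 3: $\AVR(M,g,f)\leq\AVR_\Sigma$.} Fix $L>0$. On $\{v(\infty,\cdot)\leq L\}$ the function $J$ is bounded independently of $t$, by \eqref{eq:needle}. Applying the proof of \eqref{eq:increment} and \eqref{eq:willmore} to the rest of $\Sigma$, we get
\[
\Big(\frac\kappa n\Big)^{n-1}\leq\int_{\{v(\infty,\cdot)>L,\ \tau>t'\}}k_+(t',y)^{n-1}d\sigma .
\]
Let $L\to\infty$ and then $t'\to\infty$, and use \eqref{eq:kappa} and \eqref{eq:volumeformula}.

\smallskip
\emph{Step 4: $\inf_\Sigma\AVR_\Sigma\leq\AVR(M,g,f)$.} Take $c>\kappa$ and $E$ as in \eqref{eq:E}, with associated function $\eta_E$. Choose regions $\Omega^j$ with $\overline E\subset\Omega^j\subset E_{1/j}$, and let $\Sigma_j=\pa\Omega^j$. Almost every $x\notin\overline E$ is reached by a unique minimizing geodesic from $E$. The minimizing geodesics from $\Omega^j$ to $x$ converge to it, so $\eta_{\Sigma_j}(x)\to\eta_E(x)$. For fixed $R$, the sets $\{\eta_{\Sigma_j}\leq R\}$ lie in a common bounded subset of $M$. By \eqref{eq:volumeformula} and Fatou's Lemma,
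\[
|\Sph^{n-1}|\limsup_{j\to\infty}\AVR_{\Sigma_j}\leq\frac{n\,|\{\eta_E\leq R\}|_f}{R^n}\leq\frac{nP(E)}{R^n}\int_0^R\Big(1+\frac{\lambda\eta}n\Big)^{n-1}d\eta .
\]
As $R\to\infty$, the right-hand side tends to $P(E)(\lambda/n)^{n-1}=(c/n)^{n-1}$. Letting $c\downarrow\kappa$ and recalling \eqref{eq:kappa} completes the proof.
\end{proof}

\section{Isoperimetric Inequalities and rigidity}\label{sec:iso}

One statement will handle both equality cases and part (iii) of Theorem~\ref{thm:A}. For the latter we must allow sets whose boundary is not known to be compact.

\begin{proposition}[Rigidity of minimizers]\label{pro:rigidity}
Let $a\geq0$, $c\neq0$ and $\FF(F)=(P(F)+a)^q-c|F|_f$. Let $E$ be a set of finite perimeter with $0<|E|_f<|M|_f$, such that $\FF(E)\leq\FF(F)$ whenever $F\sd E\Subset X$. Suppose either that $\pa E$ is compact, or that $f$ is bounded and $X$ has more than one end. Then the triple is a model and $E$ is one side of a level set of $s$, up to a null set.
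\end{proposition}

\begin{proof}
By Lemma~\ref{lem:regularity} we may assume that $E$ is tame, with $\HH=(n-1)k_0f$ on $\Sigma$ and $nk_0=c(P(E)+a)^{1-q}\neq0$. Let $\rho$ be the signed distance from $\pa E$, negative in $E$. Put $T_-=\inf\rho$, $T_+=\sup\rho$ and $E_t=\{\rho<t\}$ for all $t\in\R$. We extend $\gamma_y$, $J$ and $z$ to negative times by means of the tame set $X\setminus\overline E$.

\smallskip
\emph{Step 1: $\FF(E_t)=\FF(E)$ for all $t\in\R$.} Under either hypothesis $f$ is bounded on $\{|\rho|\leq|t|\}$. By Lemma~\ref{lem:riccati}, $J$ is then bounded on bounded time intervals. So by \eqref{eq:area} both $f$ and $1/f$ are integrable on $E_t\sd E$. Proposition~\ref{pro:growth}, applied to $E$ with constant $c$ and to $X\setminus\overline E$ with constant $-c$, gives $\FF(E_t)\leq\FF(E)$.

For the converse, let $\chi_R$ be a Lipschitz cutoff that equals $1$ on $B_R$, vanishes outside $B_{2R}$, and satisfies $|\nabla\chi_R|\leq1/(Rf)$. The total variation of $\chi_R\mathbf 1_{E_t}+(1-\chi_R)\mathbf 1_E$ is at most
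\[
P(E_t)+P(E;X\setminus B_R)+\frac1R\int_{E_t\sd E}\frac{d\mu}f,
\]
which tends to $P(E_t)$ as $R\to\infty$. By the coarea formula, the same bound holds for the perimeter of a superlevel set $F_R$ of this function at some level in $(0,1)$. Since $F_R\sd E\Subset X$ and $|F_R|_f\to|E_t|_f$, we obtain $\FF(E)\leq\FF(E_t)$.

\smallskip
\emph{Step 2: the warped product.} Fix $t\in(0,T_+)$, so that $P(E_t)>0$. By Step 1, all the inequalities in \eqref{eq:holder} are equalities. Equality in the first two shows that $J(t,\cdot)$ is almost everywhere equal to the positive constant $P(E_t)/|\Sigma|$. The set $\{\tau\geq t\}$ is thus of full measure in $\Sigma$. Being relatively closed, it is all of $\Sigma$. Taking limits of minimizing segments, we see that every point of $\pa E=\overline\Sigma$ is nearest to some exterior point. Hence $\pa E=\Sigma$.

The same argument applies for $t\in(T_-,0)$. So $(t,y)\mapsto\gamma_y(t)$ is a diffeomorphism from $(T_-,T_+)\times\Sigma$ onto $\{T_-<\rho<T_+\}$, and $z$ depends only on $t$. Equality in the last step of \eqref{eq:holder} forces $k\equiv k_0$, that is, $z'=k_0f^2$. As $k_0\neq0$, the function $f$ depends only on $t$ as well. By Lemma~\ref{lem:riccati} the level sets of $\rho$ are umbilical, so their induced metrics satisfy $\pa_tg_t=2f\mathrm h=2(z'/z)g_t$. With $s=z/|k_0|$ and $g_0=k_0^2g_\Sigma$, we conclude that
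\[
g=f^2dt\otimes dt+z^2g_\Sigma=\frac{ds\otimes ds}{f^2}+s^2g_0 .
\]

\emph{Step 3: the global structure.} If $T_-$ and $T_+$ are both infinite, then $X$ is diffeomorphic to $\R\times\Sigma$, and $\Sigma$ is connected. It is also compact: this is assumed in the first case, and in the second case $\R\times\Sigma$ would otherwise have only one end.

If $T_+$ is finite, then $E_t=X$ for $t>T_+$. The weighted volume of $E_t$ is continuous in $t$ and $\FF(E_t)$ is constant, so $P(E_t)\to0$ as $t\uparrow T_+$. That is, $z\to0$. The same holds at $T_-$. Since $z$ is monotone, at most one of $T_\pm$ is finite; call it $T$. The map $y\mapsto\gamma_y(T)$ has zero differential, so its image $\{\rho=T\}$ is countable. The complement of this set in $X$ is connected. Hence $\Sigma$ is connected and $\{\rho=T\}$ is a single point $x$. The level sets of $\rho$ are then the spheres about $x$, and the smoothness of $g$ at $x$ gives $g_0=f(x)^{-2}g_{\Sph^{n-1}}$.
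\end{proof}

We also record what happens in a model \eqref{eq:model}. If $\omega$ is the volume of $(\Sigma,g_0)$, then
\begin{equation}\label{eq:modelvalues}
P(\{s<r\})=\omega r^{n-1},\qquad|\{s<r\}|_f=\frac\omega n(r^n-s_-^n).
\end{equation}
Moreover $\hor(\{s<r\})=\omega s_-^{n-1}$, and $\hor(\{s>r\})=\omega s_+^{n-1}$ if $s_+<\infty$. The upper bounds for these horizon areas come from the level sets of $s$. The lower bounds follow because $s^{1-n}\nabla s/|\nabla s|$ is divergence free.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $\hor=\hor(D)$. By Theorem~\ref{thm:B}, the quotient $(I_D(V)^q-\hor^q)/V$ is nonincreasing, and its limit at infinity is $\kappa$. In view of \eqref{eq:kappa}, this proves \eqref{eq:main} for $|\Omega|_f>0$, and it proves (i). If $|\Omega|_f=0$, then $D\Subset X$ and $\hor=0$, so \eqref{eq:main} is trivial.

\smallskip
(ii) If equality holds, then $\Omega$ minimizes $P^q-\kappa|\cdot|_f$ in $\CC(D)$, and Proposition~\ref{pro:rigidity} applies with $a=0$ and $c=\kappa$. Since $|M|_f=\infty$ and $|\Omega|_f<\infty$, we have $s_+=\infty$ and $\Omega$ is a sublevel set. Conversely, in a model with $s_+=\infty$ the neighbourhoods of a sublevel set are again sublevel sets. Theorem~\ref{thm:slope} and \eqref{eq:modelvalues} give $\kappa=n\omega^{q-1}$, and then \eqref{eq:modelvalues} gives equality in \eqref{eq:main}.

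\smallskip
(iii) The function $\phi(V)=I_D(V)^q-\hor^q-\kappa V$ is concave and nonnegative on $(0,\infty)$, so $\phi(V)\geq\phi(1)\min\{V,1\}$. It therefore suffices to show that the triple is a model if $\kappa>0$, $\hor>0$ and $\phi(1)=0$.

Take $F_j\in\CC(D)$ with $|F_j|_f=1$ and $P(F_j)\to\cA:=(\hor^q+\kappa)^{1/q}$. Passing to a subsequence, $F_j\to E$ in $L^1_{\rm loc}(X)$, with $|E|_f\leq1$ and $a:=\cA-P(E)\geq0$.

Suppose that $|E|_f=0$. Apply Lemma~\ref{lem:surgery}(b) with $E=F=\emptyset$ and $W\supset\pa D$. The set $F_j'=F_j\setminus W$ splits into two separated parts, so their perimeters add up. The part $F_j'\cap D$ lies in $\CC(D)$, and its weighted volume tends to $0$ because $|D|_f<\infty$. The part $F_j'\setminus D$ lies in $\CC(\emptyset)$, and its weighted volume tends to $1$. Applying \eqref{eq:main} to each part gives $\cA\geq\hor+\kappa^{1/q}$. This is impossible, because $q>1$ and $\hor,\kappa>0$. Hence $|E|_f>0$.

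Now let $F$ have finite perimeter and $F\sd E\Subset X$. The sets $F_j'$ of Lemma~\ref{lem:surgery}(b) belong to $\CC(D)$, and
\[
\limsup_jP(F_j')\leq P(F)+a,\qquad|F_j'|_f\to1+|F|_f-|E|_f .
\]
Applying \eqref{eq:main} to them, we find
\[
(P(F)+a)^q-\kappa|F|_f\geq\hor^q+\kappa-\kappa|E|_f=(P(E)+a)^q-\kappa|E|_f .
\]
The function $f$ is bounded, by Theorem~\ref{thm:D}(i). Since $\hor>0$ and $|M|_f=\infty$, neither $D$ nor its complement is relatively compact, so $X$ has more than one end. Proposition~\ref{pro:rigidity} shows that the triple is a model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Taking complements gives $I_D(V)=I_{X\setminus\overline D}(|M|_f-V)$. By Theorem~\ref{thm:B}, the concave function $I_D^q$ thus has limits $\hor_-^q$ and $\hor_+^q$ at the endpoints of $(0,|M|_f)$. It lies above its chord, which is \eqref{eq:compact}. If $\Omega$ or its complement is negligible, the corresponding horizon area vanishes and \eqref{eq:compact} is trivial.

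In case of equality, Proposition~\ref{pro:rigidity} applies with $a=0$ and $c=(\hor_+^q-\hor_-^q)/|M|_f\neq0$. The converse follows from \eqref{eq:modelvalues}.
\end{proof}

\begin{remark}[Incomplete optical metric]\label{rem:incomplete}
Suppose that $(M,g)$ is complete but $\tilde g$ is not. Then we still have $|\Sigma|\geq|\pa M|$ for every bounded smooth domain $\Omega\subset M$ with boundary $\pa M\sqcup\Sigma$.

Indeed, assume that $|\Sigma|<|\pa M|$. Lemma~\ref{lem:horizon} shows that \eqref{eq:dip} holds for some $c<0$ and small $V_1$. Neither that lemma nor Proposition~\ref{pro:minimizer} uses optical completeness, so we obtain a tame set $E$, bounded in $M$, with $k(0,\cdot)\leq-\alpha<0$. By Lemma~\ref{lem:riccati}, $\eta\leq1/\alpha$ along every minimizing geodesic leaving $E$. Since $\tilde g$ is incomplete while $\pa M$ is infinitely far away, there is $T<\infty$ such that the boundary of every large bounded domain lies within $\tilde g$-distance $T$ of $E$. This distance is realized by a geodesic inside the domain, whose $g$-length is $\int f\,dt\leq\sqrt{T/\alpha}$ by the Cauchy--Schwarz inequality. For large domains this contradicts the completeness of $g$.
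\end{remark}

\appendix
\section{Examples}

\subsection{A nonuniform end with positive Asymptotic Volume Ratio}\label{app:nonuniform}
Let $(Y,g_Y)$ be a complete $(n-1)$-manifold with $\Ric\geq0$ and classical asymptotic volume ratio $\theta>0$, such that $\Ric>0$ on some closed ball. Let $\chi\geq0$ be a nonzero smooth function supported in that ball, and set
\[
M=\R\times Y,\qquad f=1+\ep\chi,\qquad g=f^2dx\otimes dx+g_Y .
\]
The warped product formulas give $Q(\pa_x,\cdot)=0$ and
\[
Q|_{TY}=f\Ric_Y-2\nabla_Y^2f+\left(\Delta_Yf+\frac{|\nabla f|^2}f\right)g_Y .
\]
So the triple is substatic for small $\ep>0$. It has one end, which is $f$-complete, and $\tilde g=dx\otimes dx+f^{-2}g_Y$ is a Riemannian product.

Both $|B_t|_f$ and $\int_0^tP(B_r)\,dr=\int_{B_t}f^{-1}d\mu$ are asymptotic to $\theta|\Sph^{n-1}|t^n/n$. Since \eqref{eq:AVR} is a limit, it follows that $\AVR(M,g,f)=\theta$.

Let $y_1$ be a maximum point of $f$, and let $f(y_2)=1$. At the point $(t,y_1)$, the function $\eta$ computed from $(0,y_1)$ equals $f(y_1)^2t$. Computed from $(0,y_2)$, it is asymptotic to $t$ times the mean of $f^2$ along a minimizing $f^{-2}g_Y$-geodesic from $y_2$ to $y_1$, and this mean is smaller than $f(y_1)^2$. Hence the end is not uniform.

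\subsection{Degenerate horizons}
Let $M=\R^3\setminus\{x_1,\dots,x_\ell\}$ and
\[
U=1+\sum_{i=1}^\ell\frac{m_i}{|x-x_i|},\qquad m_i>0,\qquad g=U^2g_{\R^3},\qquad f=\frac1U .
\]
This is the Majumdar--Papapetrou solution of the Einstein--Maxwell equations \cite{HH}, so it is substatic. It is complete with $f\leq1$, and the argument of Section~\ref{app:nonuniform} gives $\AVR(M,g,f)=1$. Each puncture is an asymptotically cylindrical end of finite weighted volume and limiting area $4\pi m_i^2$, and it is not $f$-complete. For a closed surface $\Sigma$ bounding a domain $\Omega\subset\R^3$ that contains all the punctures, Theorem~\ref{thm:A} gives
\[
|\Sigma|^{\frac32}-\Big(4\pi\sum_{i=1}^\ell m_i^2\Big)^{\frac32}\geq6\sqrt\pi\,|\Omega|_f .
\]
For $\ell=1$ the centred spheres give equality. For $\ell\geq2$ the manifold has at least three ends, so it is not a model and the improvement in part (iii) applies.

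\end{document}
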